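# A short proof of the cowaist inequality for scalar curvature and bottom spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Liu proved a sharp inequality between the scalar curvature, the bottom of the spectrum and the relative $\widehat A$-cowaist of a complete spin manifold. We derive it in all dimensions from the Lichnerowicz formula and the Atiyah–Singer theorem on closed even-dimensional manifolds. The proof uses no Fredholm theory on noncompact manifolds, relative index theorem, boundary value problem or spectral flow. We also strengthen Liu's inequality for manifolds with mean-convex boundary.

## 1. Introduction

### The theorem

Let $(M,g)$ be a connected Riemannian spin manifold of dimension $m\ge2$. All vector bundles are Hermitian and carry metric connections. For an endomorphism-valued 2-form $R$, let $\|R\|_\infty$ be the supremum of the operator norms $|R(e,e')|$ over unit vectors $e,e'$.

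A *Gromov–Lawson pair*, or simply a *pair*, consists of bundles $E,F$ and a smooth bundle map $T:E\to F$ that is a parallel unitary isomorphism outside a compact set $K\subset\operatorname{int}M$. If the isomorphism is given only outside a compact set, multiply it by a cutoff and enlarge $K$ to obtain $T$. The form $\operatorname{ch}E-\operatorname{ch}F$ vanishes outside $K$.

We define *admissible data* and their *size* $\kappa$ as follows.

* For even $m$, the data are a pair with
$$\int_M\widehat A(M)\wedge(\operatorname{ch}E-\operatorname{ch}F)\ne0,$$
and $\kappa=\|R^{E\oplus F}\|_\infty$.

* For odd $m$, the data are a pair and a smooth map $\rho:M\to U(l)$, locally constant outside a compact set, with
$$\int_M\widehat A(M)\wedge(\operatorname{ch}E-\operatorname{ch}F)\wedge\operatorname{ch}\rho\ne0.$$
Here, with $\omega=\rho^{-1}d\rho$,
$$\operatorname{ch}\rho=\sum_{k\ge0}\frac{k!}{(2k+1)!}\frac{\operatorname{tr}\omega^{2k+1}}{(2\pi i)^{k+1}},\qquad \kappa=\|R^{E\oplus F}\|_\infty+\tfrac14\|\omega^2\|_\infty .$$

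The *relative $\widehat A$-cowaist* of [Liu] is defined by $1/\widehat A^+\text{-cw}_2(M)=\inf\kappa$, with $\inf\emptyset=\infty$. The infimum is over the admissible data that are trivial near infinity and near the boundary. We will not need the bundles to be trivial there.

For $a\ge0$, put
$$\lambda_1(M)=\inf_\phi\frac{\int_M|d\phi|^2}{\int_M\phi^2},\qquad \mu_a(M)=\inf_\phi\frac{\int_M\big(a|d\phi|^2+\operatorname{scal}\phi^2\big)}{\int_M\phi^2}.$$
Here $\phi$ ranges over the nonzero compactly supported smooth functions. Allowing Lipschitz functions gives the same infima.

**Theorem 1** ([Liu, Theorem 1.4 and Remark 1.5]). *Let $M$ be complete and without boundary. For all admissible data of size $\kappa$,*
$$\mu_a(M)\le 2m(m-1)\kappa\qquad\text{for }0\le a<\frac{4m}{m-1}.\tag{1}$$
*Consequently,*
$$\inf_M\operatorname{scal}+\frac{4m}{m-1}\lambda_1(M)\le\frac{2m(m-1)}{\widehat A^+\text{-cw}_2(M)}.\tag{2}$$

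### Previous work

Cowaist bounds on scalar curvature without the spectral term are due to Gromov [Gr], Bär–Hanke [BH] and Shi [Sh2], building on Gromov–Lawson [GL2]. The sharp coefficient $4m/(m-1)$ appears in the work of Davaux [Da] and Wang–Zhu [WZhu].

Liu's proof of Theorem 1 uses the Fredholm theory of Callias operators on complete manifolds with local boundary conditions. In even dimensions it invokes a splitting theorem, a vanishing theorem and a comparison with the index on a double [CZ]. In odd dimensions it invokes Shi's spectral flow analogues of these three results [Sh1] and Getzler's formula [Ge]. It then applies a previously established integral estimate for Callias operators.

Stryker [St] proves a related obstruction for $a<4$ more directly. His argument rests on Anghel's Fredholm criterion and relative index theorem for noncompact manifolds [An].

### What is new

Our contribution is the proof in §§2–4. We observe that Theorem 1 needs only compactly supported spinors $v$ with $\|Dv\|/\|v\|$ small, and that one integration by parts on a closed manifold produces them (Lemma 2). This step involves no curvature estimate and replaces all the noncompact index theory above. The odd-dimensional statement follows from the even-dimensional one by restricting to a slice (Lemma 3). The curvature estimate is then made once, for an ordinary twisted Dirac operator.

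In §5, which is not needed for Theorem 1, we deduce Liu's boundary theorem with an additional spectral term.

The individual devices have precedents. The small zeroth-order deformation is due to Zhang [Zh] and is also used by Liu. It is combined with the doubling of a large compact domain in [SWZ, WZha], where curvature hypotheses and a partition of unity are used to prove invertibility. The suspension in §3 is classical [APS]. Refined Kato inequalities (see [CGH]) are applied to almost harmonic spinors in [Da, WZhu].

### The two results we quote

Let $S$ be the complex spinor bundle, $c$ Clifford multiplication, and $D=\sum_i c(e_i)\nabla_{e_i}$ the Dirac operator on $S\otimes V$. Unmarked norms $\|\cdot\|$ are $L^2$ norms.

**Atiyah–Singer theorem** [LM, III.13.10]. On a closed even-dimensional spin manifold $N$, the operator $D:\Gamma(S^+\otimes V)\to\Gamma(S^-\otimes V)$ has index $\int_N\widehat A(N)\wedge\operatorname{ch}V$. As for any elliptic operator on $N$, lower-order terms do not change the index.

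**Lichnerowicz formula** [LM, II.8.17]. On any Riemannian spin manifold,
$$D^2=\nabla^*\nabla+\tfrac14\operatorname{scal}+\sum_{i<j}c(e_i)c(e_j)\otimes R^V(e_i,e_j).$$
The sum has $m(m-1)/2$ terms. Hence, on a manifold without boundary, every compactly supported smooth $v$ satisfies
$$\int\big(4|\nabla v|^2+\operatorname{scal}|v|^2\big)\le4\|Dv\|^2+2m(m-1)\|R^V\|_\infty\|v\|^2.\tag{3}$$

## 2. Almost harmonic spinors in even dimensions

**Lemma 2.** *Let $M$ be complete, without boundary and of even dimension, and let $(E,F)$ be admissible. For every $\eta>0$ there is $v\in C_c^\infty(M,S\otimes(E\oplus F))$ with $\|Dv\|^2<\eta\|v\|^2$.*

*Proof.* Let $\gamma=\pm1$ on $S^\pm$, and set
$$\sigma=\gamma\otimes\begin{pmatrix}0&T^*\\T&0\end{pmatrix}.$$
This endomorphism is self-adjoint and anticommutes with Clifford multiplication. Outside $K$ it is parallel and unitary. Therefore
$$Q:=D\sigma+\sigma D=\sum_i c(e_i)\nabla_{e_i}\sigma$$
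is a bundle endomorphism that vanishes outside $K$. Put $C=\sup|Q|<\infty$.

Let $\varepsilon>0$. By completeness there is $\chi\in C_c^\infty(M,[0,1])$ with $\chi=1$ near $K$ and $|d\chi|\le\varepsilon$.

*Step 1: pass to a closed manifold.* If $M$ is closed, take $N=U=M$. Otherwise choose a relatively compact open set $U\supset\operatorname{supp}\chi$ and a compact smooth domain $W$ with $\overline U\subset\operatorname{int}W$. The double $N$ of $W$ is a closed spin manifold. Regard $U$ as a subset of the first copy of $W$, and give $N$ any metric equal to $g$ on $U$.

Smoothing the folding map near $\partial W$ gives a smooth map $p:N\to W$ that is the identity on $U$. Extend $F|_U$ to $N$ as $p^*F$. Extend $E|_U$ by gluing it to $p^*F|_{N\setminus K}$ over $U\setminus K$, using $T$. Then $T$ extends by the identity.

We obtain a pair on $N$ that has the same set $K$ and agrees with the original pair on $U$. The admissibility integral and the constant $C$ depend only on the data near $K$, so both are unchanged.

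*Step 2: solve an equation on $N$.* Both $D$ and $\sigma$ interchange the bundles
$$(S^+\otimes E)\oplus(S^-\otimes F)\qquad\text{and}\qquad(S^-\otimes E)\oplus(S^+\otimes F).$$
As an operator from the first to the second, $D+\varepsilon\sigma$ has the same index as $D$, namely
$$\int_N\widehat A(N)\wedge(\operatorname{ch}E-\operatorname{ch}F)\neq0.$$
Since $D+\varepsilon\sigma$ is formally self-adjoint, there is a smooth $u\ne0$ on $N$ with $(D+\varepsilon\sigma)u=0$.

*Step 3: cut off.* Integration by parts gives
$$0=\|(D+\varepsilon\sigma)u\|^2=\|Du\|^2+\varepsilon^2\|\sigma u\|^2+\varepsilon\int_N\langle Qu,u\rangle .$$
Hence
$$\int_N|Du|^2+\varepsilon^2\int_{N\setminus K}|u|^2\le C\varepsilon\int_K|u|^2.\tag{4}$$
In particular, $u$ does not vanish identically on $K$. So $v=\chi u$ is a nonzero section with compact support in $U$, and we may regard it as a section over $M$.

Now $Dv=\chi Du+c(d\chi)u$, and $d\chi=0$ on $K$. By (4),
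$$\|Dv\|^2\le2\int_N|Du|^2+2\varepsilon^2\int_{N\setminus K}|u|^2\le2C\varepsilon\|v\|^2 .$$
The constant $C$ was fixed before $\varepsilon$ and $N$ were chosen, so we can take $2C\varepsilon<\eta$. ∎

## 3. Odd dimensions

Applying the even-dimensional case of (2) to $M\times S^1$ would give only the coefficient $4(m+1)/m$. We therefore apply Lemma 2 to the product and return to $M$ before estimating curvature.

Given admissible data in odd dimension and $t\in[0,1]$, let
$$V_t=(E\oplus F)\otimes(\mathbb C^l,\ d+t\omega),$$
and let $D_t$ be the Dirac operator on $S\otimes V_t$. Since $d\omega=-\omega^2$, the connection $d+t\omega$ has curvature $-t(1-t)\omega^2$. Thus
$$\|R^{V_t}\|_\infty\le\kappa.\tag{5}$$

**Lemma 3.** *Let $M$ be complete, without boundary and of odd dimension, and let $(E,F,\rho)$ be admissible. For every $\eta>0$ there are $t\in[0,1]$ and $v\in C_c^\infty(M,S\otimes V_t)$ with $\|D_tv\|^2<\eta\|v\|^2$.*

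*Proof.* Fix a smooth $\theta:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$. For $s\in[0,L]$ put $t=\theta(s/L)$ and $A_s=D_t$. Then
$$A_s'=L^{-1}\theta'(s/L)\sum_i c(e_i)\otimes\omega(e_i).$$
Since $\omega$ has compact support, we can fix $L$ so large that $|A_s'|\le\eta/2$ everywhere.

Let $X=M\times\mathbb R/L\mathbb Z$, with the product metric. Define a bundle $G$ on $X$ from $M\times[0,L]\times\mathbb C^l$, with connection $d+t\omega$, by identifying $(x,L,\xi)$ with $(x,0,\rho(x)\xi)$. The connections match because $d+\omega=\rho^{-1}\circ d\circ\rho$.

The curvature of $G$ is $dt\wedge\omega-t(1-t)\omega^2$. So the part of $\operatorname{ch}G=\operatorname{tr}\exp(iR^G/2\pi)$ containing $dt$ is
$$-\sum_{k\ge0}\frac{t^k(1-t)^k}{k!}\,dt\wedge\frac{\operatorname{tr}\omega^{2k+1}}{(2\pi i)^{k+1}}.$$
Since $\int_0^1t^k(1-t)^k\,dt=k!^2/(2k+1)!$, its integral over the circle is $-\operatorname{ch}\rho$. Also, $\widehat A(X)$ is the pullback of $\widehat A(M)$. Hence $(E\otimes G,F\otimes G)$, with the map $T\otimes1$, is an admissible pair on $X$. Lemma 2 gives a compactly supported $w$ with
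$$\|D_Xw\|^2<\tfrac\eta2\|w\|^2.$$

The spinor bundle of $X$ is $S\oplus S$. In this splitting $w=(w^+,w^-)$ and
$$D_X=\begin{pmatrix}0&A_s-\partial_s\\A_s+\partial_s&0\end{pmatrix}.$$
Write $(\cdot,\cdot)_M$ and $\|\cdot\|_M$ for the $L^2$ product and norm on a slice $M\times\{s\}$. For $y=w^\pm$, the function $(A_sy,y)_M$ is well defined on the circle. Its derivative $(A_s'y,y)_M+2\operatorname{Re}(A_sy,\partial_sy)_M$ therefore has integral zero. It follows that
$$\begin{aligned}\int_0^L\|(A_s\pm\partial_s)y\|_M^2\,ds&=\int_0^L\Big(\|A_sy\|_M^2+\|\partial_sy\|_M^2\mp(A_s'y,y)_M\Big)ds\\&\ge\int_0^L\Big(\|A_sy\|_M^2-\tfrac\eta2\|y\|_M^2\Big)ds.\end{aligned}$$
Adding the inequalities for $w^+$ and $w^-$ gives
$$\sum_\pm\int_0^L\Big(\|A_sw^\pm\|_M^2-\eta\|w^\pm\|_M^2\Big)ds\le\|D_Xw\|^2-\tfrac\eta2\|w\|^2<0 .$$
The integrand is thus negative for some sign and some $s$. Take $v=w^\pm(\cdot,s)$. ∎

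## 4. Proof of Theorem 1

We first prove the refined Kato inequality. Let $v$ be a smooth section of any twisted spinor bundle $S\otimes V$. For an orthonormal basis $e_1,\dots,e_m$ at a point, put $z_i=c(e_i)\nabla_{e_i}v$. Then $|z_i|=|\nabla_{e_i}v|$ and
$$mz_1=Dv+(m-1)z_1-z_2-\dots-z_m .$$
Since $(m-1)^2+(m-1)=m(m-1)$, the Cauchy–Schwarz inequality gives
$$m|\nabla_{e_1}v|\le|Dv|+\sqrt{m(m-1)}\,|\nabla v|.$$
The unit vector $e_1$ is arbitrary, so almost everywhere
$$\big|d|v|\big|\le\sqrt{\tfrac{m-1}{m}}\,|\nabla v|+\tfrac1m|Dv| .$$
Fix $0\le a<4m/(m-1)$. By Young's inequality there is a constant $B$, depending only on $a$ and $m$, such that
$$a\big|d|v|\big|^2\le4|\nabla v|^2+B|Dv|^2.\tag{6}$$

Let $\eta>0$. Lemma 2, or Lemma 3 together with (5), gives a bundle $V$ on $M$ with $\|R^V\|_\infty\le\kappa$ and a compactly supported section $v$ of $S\otimes V$ with $\|v\|=1$ and $\|Dv\|^2<\eta$. Use $|v|$ as a test function. By (6) and (3),
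$$\mu_a(M)\le\int_M\Big(a\big|d|v|\big|^2+\operatorname{scal}|v|^2\Big)\le2m(m-1)\kappa+(4+B)\eta .$$
Letting $\eta\to0$ proves (1).

Finally, $\inf\operatorname{scal}+a\lambda_1(M)\le\mu_a(M)$. Let $a$ increase to $4m/(m-1)$ and take the infimum over admissible data. This proves (2). ∎

## 5. Mean-convex boundary

For manifolds with compact mean-convex boundary, [Liu, Theorem 1.15] proves (2) without the $\lambda_1$ term. We recover that result, and keep the term, by smoothing the double in the spirit of [GL1, Mi].

**Theorem 4.** *Let $M$ be complete with compact mean-convex boundary. Define $\mu_a$ and $\lambda_1$ using test functions that need not vanish on $\partial M$, so that $\lambda_1$ is the bottom of the Neumann spectrum. Then (1) and (2) hold.*

*Proof.* As before, it suffices to prove (1). On a collar disjoint from $K$, write $g=dr^2+h_r$, where $r$ is the distance to $\partial M$. Put $H_r=-\frac12\operatorname{tr}_{h_r}\partial_rh_r$. Mean convexity says that $H_0\ge0$.

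Let $N$ be the double of $M$. Let $g_0$ be the doubled metric, which equals $dr^2+h_{|r|}$ on the doubled collar. Fix a smooth even convex function $\tau_1$ equal to $|r|$ for $|r|\ge1$. For small $\delta>0$, put $\tau(r)=\delta\tau_1(r/\delta)$. Below, $C$ denotes constants independent of $\delta$. On the strip $\Sigma=\{|r|\le\delta\}$ we have
$$0\le\tau\le\delta,\qquad|\tau'|\le1,\qquad0\le\tau''\le C/\delta .$$
Replacing $g_0$ by $dr^2+h_{\tau(r)}$ on $\Sigma$ gives a smooth complete metric $g_\delta$ with
$$(1-C\delta)g_0\le g_\delta\le(1+C\delta)g_0.$$

Let $p:N\to M$ be the folding map, modified on $\Sigma$ to $(x,r)\mapsto(x,\tau(r))$. It is smooth, proper and 1-Lipschitz from $g_\delta$ to $g$. Transfer the pair to $N$ as in Step 1 of Lemma 2, with $U=M\setminus\Sigma$. In odd dimensions, also replace $\rho$ by $\rho\circ p$. The resulting data are admissible and have size at most $\kappa$. Fix $b$ with $a<b<4m/(m-1)$. Theorem 1 gives
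$$\mu_b(N,g_\delta)\le2m(m-1)\kappa.\tag{7}$$

The scalar curvature of a metric $dr^2+k_r$ is
$$\operatorname{scal}_{k_r}-\operatorname{tr}_kk''+\tfrac34|k'|_k^2-\tfrac14(\operatorname{tr}_kk')^2.$$
On $\Sigma$ this gives $\operatorname{scal}_{g_\delta}=2\tau''H_\tau+O(1)\ge-C$, because $H_\tau\ge-C\delta$.

The one-dimensional Sobolev inequality in $r$, applied on the fixed collar, gives
$$\int_\Sigma\phi^2\,dV_{g_0}\le C\delta\int_N\big(|d\phi|_{g_0}^2+\phi^2\big)dV_{g_0}\qquad\text{for all }\phi\in C_c^\infty(N).$$
We may assume that $\mu_a(M)>-\infty$. For small $\delta$, these estimates yield
$$\begin{aligned}\int_N\big(b|d\phi|_{g_\delta}^2+\operatorname{scal}_{g_\delta}\phi^2\big)dV_{g_\delta}&\ge\int_N\big((b-C\delta)|d\phi|_{g_0}^2+(\operatorname{scal}_g-C\delta)\phi^2\big)dV_{g_0}\\&\ge(\mu_a(M)-C\delta)\int_N\phi^2\,dV_{g_0}.\end{aligned}$$
Here $\operatorname{scal}_g$ is extended to $N$ by reflection. The last step uses $b-C\delta\ge a$ and the definition of $\mu_a(M)$ on each half of $N$.

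Since $dV_{g_\delta}/dV_{g_0}\to1$ uniformly, we get $\mu_a(M)\le\liminf_{\delta\to0}\mu_b(N,g_\delta)$. Together with (7), this proves (1). ∎
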